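# A short proof that flat free boundaries of the fractional one-phase problem are smooth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that flat free boundaries in the one-phase problem for $(-\Delta)^s$, $0<s<1$, are $C^\infty$. We write the solution as $u=U(T,y)$, where $U$ is the half-plane solution, and take $T$ as a new coordinate. The problem becomes a single quasilinear equation in divergence form, with a weight that does not depend on the tangential variables. Caccioppoli's inequality for finite differences then leads directly from $C^{1,\alpha}$ to $C^\infty$.

## 1. Introduction

Fix $n\ge2$ and $s\in(0,1)$, and put $\beta=1-2s$. Points of $\mathbb R^{n+1}$ are written $X=(x,y)=(x',x_n,y)$, and $B_\rho^+=B_\rho\cap\{y>0\}$. Let
$$L=\Delta+\frac\beta y\,\partial_y,\qquad U(t,y)=\Big(\frac{r+t}{2}\Big)^s,\qquad r=\sqrt{t^2+y^2}.$$
Then $LU=0$ for $y\neq0$, $U(t,0)=t_+^s$, and $U_t=sU/r\le r^{s-1}$.

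A *solution* means a viscosity solution of the thin one-phase problem in the sense of [DSS, Definition 2.3]. Thus $u\ge0$ is continuous in $B_1$, even in $y$, locally $C^{1,1}$ where it is positive, and satisfies $Lu=0$ for $y\ne0$. On the free boundary
$$F(u)=B_1\cap\partial_{\mathbb R^n}\{u(\cdot,0)>0\}\subset\{y=0\},$$
the condition $\lim_{t\downarrow0}t^{-s}u(x_0+t\nu,0)=1$ holds in the viscosity sense, where $\nu$ is the inner normal.

**Theorem 1.** *There is $\bar\varepsilon=\bar\varepsilon(n,s)>0$ with the following property. If $u$ is a solution in $B_1$ and, within $B_1\cap\{y=0\}$,*
$$\{x_n\le-\bar\varepsilon\}\subset\{u=0\}\subset\{x_n\le\bar\varepsilon\},\tag{1}$$
*then $F(u)\cap B_{1/2}$ is a $C^\infty$ hypersurface of $\mathbb R^n$.*

A function on $\mathbb R^n$ is a viscosity solution of the one-phase problem for $(-\Delta)^s$ if and only if its Caffarelli–Silvestre extension is a solution in the above sense [DSS, Corollary 2.9]. So the theorem holds for the nonlocal problem as well.

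### Previous results

Flat free boundaries were shown to be $C^{1,\alpha}$ by De Silva and Roquejoffre [DR] for $s=\frac12$, and by De Silva, Savin and Sire [DSS] for all $s$. For $s=\frac12$, De Silva and Savin proved $C^{2,\alpha}$ regularity [DS1] and then smoothness [DS2]. Barrios, Ros-Oton and Weidner [BRW] proved that $C^{2,\alpha}$ free boundaries are smooth, for all $s$ and for a general class of kernels. Theorem 1 for all $s$ is due to Lyu [L, Theorems 1.2 and 1.3].

These works pass from $C^{1,\alpha}$ to $C^\infty$ in two stages. The first is a second-order improvement of flatness, with its own barriers and Harnack inequality. The second is a boundary regularity theory for the Neumann problem satisfied by $u_i/u_n$. It rests on expansions in slit domains in [DS2, L], and on a weighted De Giorgi iteration and a Liouville theorem in [BRW].

### What is new

The contribution of this paper is a proof of Theorem 1 that needs neither stage. It has three steps.

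1. The function $T$ defined by $u=U(T,y)$ is $C^{1,\alpha}$ across the free boundary (§2).
2. Its inverse $w$ in the $x_n$ variable is a weak solution of $\operatorname{div}(\omega A(\nabla w))=0$, with an explicit weight $\omega$ independent of $x'$ (§3).
3. Every $C^{1,\alpha}$ solution of such an equation is smooth in $x'$ in a weighted $L^2$ sense, whatever the weight (§4). Taking a trace finishes the proof (§5).

Several ideas come from earlier work. The partial hodograph method is due to Kinderlehrer and Nirenberg [KN]. It has led to degenerate equations for the fractional obstacle problem [KRS] and the Alt–Phillips problem [CT], where it is followed by Schauder theory. The function $t-w$ is the domain variation used for comparison arguments in [DR, DSS]; here we use its exact equation. Tangential differences are also used in [BRW]. Lemma 5 is an elementary finite-difference analogue of Bony's paralinearization [B].

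### Results used

Like [L], we start from the $C^{1,\alpha}$ theory of [DSS]. Call $u$ *$\varepsilon$-flat in $B_\rho$* if, for some unit vector $\nu\in\mathbb R^n$,
$$U(x\cdot\nu-\varepsilon\rho,y)\le u\le U(x\cdot\nu+\varepsilon\rho,y)\quad\text{in }B_\rho .$$

**(I)** [DSS, Lemma 2.10] For each $\varepsilon>0$ there are $\bar\varepsilon,\rho>0$ such that every solution satisfying (1) is $\varepsilon$-flat in $B_\rho$.

**(II)** [DSS, Theorem 5.1] There are $\varepsilon_0,\kappa\in(0,1)$, depending only on $n,s$, such that the following holds. If a solution with $0\in F(u)$ is $\varepsilon$-flat in $B_1$ and $\varepsilon\le\varepsilon_0$, then it is $\varepsilon/2$-flat in $B_\kappa$.

Apart from textbook facts, the only other input is an interior estimate for the linear equation.

**(III)** [CSS, Corollary 2.5] A bounded weak solution of $\operatorname{div}(|y|^\beta\nabla v)=0$ in $B_{2\rho}(X_0)$ has continuous $x$-derivatives of all orders, and $|D_x^jv|\le C_j\rho^{-j}\sup|v|$ in $B_\rho(X_0)$.

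Solutions are preserved by translations and rotations in $x$, and by the scaling $u\mapsto\rho^{-s}u(\rho\,\cdot)$.

## 2. The function $T$

Let $u$ be as in Theorem 1. By the strong maximum principle, $u>0$ for $y\ne0$. For such $y$, the map $t\mapsto U(t,y)$ is an increasing diffeomorphism of $\mathbb R$ onto $(0,\infty)$. Hence
$$u(X)=U(T(X),y)$$
defines a smooth function $T$ on $B_1\cap\{y\neq0\}$, even in $y$. Since $(r+t)(r-t)=y^2$, it is given by
$$T=u^{1/s}-\tfrac14\,y^2u^{-1/s}=y^2\psi^{1/s}-\tfrac14\,\psi^{-1/s},\qquad\text{where }\psi=|y|^{-2s}u.\tag{2}$$
In terms of $T$, $\varepsilon$-flatness in $B_\rho$ says that $|T-x\cdot\nu|\le\varepsilon\rho$ in $B_\rho^+$.

Let $X_0=(x_0,0)\in F(u)\cap B_{3/4}$. The solution $4^su(X_0+X/4)$ satisfies (1) with $8\bar\varepsilon$ in place of $\bar\varepsilon$. Fix $\bar\varepsilon$ so small that (I) applies to it with $\varepsilon=\varepsilon_0$. Iterating (II) gives radii $\rho_j=\kappa^j\rho_0$, with $\rho_0=\rho_0(n,s)$, and unit vectors $\nu_j$ such that
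$$|T-\nu_j\cdot(x-x_0)|\le 2^{-j}\rho_j\quad\text{in }B^+_{\rho_j}(X_0).$$
It follows that $|\nu_{j+1}-\nu_j|\le C2^{-j}$, so $\nu_j$ converges to a unit vector $\nu(X_0)$. Choosing $\alpha\in(0,1)$ with $\kappa^\alpha\ge\frac12$, we get
$$|T(X)-\nu(X_0)\cdot(x-x_0)|\le C|X-X_0|^{1+\alpha}\quad\text{in }B_{\rho_0}^+(X_0).\tag{3}$$
This is our only use of the free boundary condition.

Now fix a point of $F(u)\cap B_{1/2}$. After a translation and a rotation, it is the origin and $\nu(0)=e_n$. We must show that $F(u)$ is smooth near $0$.

To differentiate (3), we need the following standard consequence of (III). Cubes have sides parallel to the axes, and $2Q$ is the concentric double of $Q$.

**Lemma 2.** *Let $Q$ be an open cube centred on $\{y=0\}$. Let $v\in C(2Q)$ be bounded and even in $y$, with $Lv=0$ for $y\ne0$. Suppose that either*

*(a) $v\in C^{1,1}_{\rm loc}(2Q)$, and put $\phi=v$; or*

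*(b) $v=0$ on $\{y=0\}$, and put $\phi=|y|^{-2s}v$.*

*Then $\|\phi\|_{C^{1,1}(Q)}\le C(n,s,Q)\sup|v|$.*

*Proof.* Assume $\sup|v|=1$. In case (a) we have $v_y=O(|y|)$, so $v$ is a weak solution across $\{y=0\}$. In case (b), the odd reflection of $v|_{\{y>0\}}$ is a weak solution by the usual reflection principle. (Its energy is locally finite by Caccioppoli's inequality for $(\pm v-\varepsilon)_+$, which vanish near $\{y=0\}$.) In both cases, (III) bounds the $x$-derivatives of $v$ of each order in $Q^+=Q\cap\{y>0\}$.

In case (b), let $f$ be $v$ or one of these derivatives. Then $(y^\beta f_y)_y=-y^\beta\Delta_xf=O(y^\beta)$, and $f_y$ is bounded on the top face of $Q$ by classical interior estimates. Hence $|y^\beta f_y|\le C$. Since $f=0$ on $\{y=0\}$, this gives $|f|\le Cy^{2s}$.

So in both cases $\phi$ and its $x$-derivatives of each order are bounded in $Q^+$. Moreover,
$$(y^b\phi_y)_y=-y^b\Delta_x\phi,$$
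with $b=1-2s$ in case (a) and $b=1+2s$ in case (b). In particular $y^b\phi_y$ has a limit as $y\downarrow0$. The limit is zero: in (a) because $v_y=O(y)$, and in (b) because $\phi$ is bounded and $b>1$. Therefore
$$\phi_y(x,y)=-y\int_0^1\tau^b\,\Delta_x\phi(x,\tau y)\,d\tau .$$
This bounds $\phi_y/y$ and $\nabla_x\phi_y$, and hence also $\phi_{yy}=-\Delta_x\phi-b\phi_y/y$. As $\phi_y\to0$ when $y\downarrow0$, the even function $\phi$ extends to $Q$ with the stated bound. ∎

**Proposition 3.** *Let $d=\operatorname{dist}(X,F(u))$. For $X$ near the origin with $y>0$,*
$$|D^2T|+\frac{|T_y|}{y}\le C\,d^{\alpha-1}.\tag{4}$$
*Consequently $T$ extends to a $C^{1,\alpha}$ function near $0$, with $T(0)=0$ and $\nabla T(0)=e_n$.*

*Proof. Step 1: unit scale.* Consider any solution in $B_2$ with $|T-x_n|\le\varepsilon$ in $B_2^+$, where $\varepsilon$ is small. We claim that
$$|D^2T|+\frac{|T_y|}{y}\le C\varepsilon\quad\text{in }K=\{|X|\le1,\ |(x_n,y)|\ge\tfrac12,\ y>0\}.\tag{5}$$

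Cover $\overline K$ by finitely many open cubes $Q$ with $\overline{2Q}\subset B_2\setminus\{x_n=y=0\}$, such that each $Q$ is either centred on $\{y=0\}$ or has $\overline{2Q}\subset\{y>0\}$. Write $U=U(x_n,y)$. On each $2Q$, the function $v=u-U$ satisfies $|v|\le C\varepsilon$.

If $Q$ is centred on $\{x_n<0,\ y=0\}$, then $v=0$ on $2Q\cap\{y=0\}$ for small $\varepsilon$. By Lemma 2(b), $\psi$ is $C\varepsilon$-close in $C^{1,1}(Q)$ to
$$|y|^{-2s}U=\big(2|(x_n,y)|-2x_n\big)^{-s},$$
which is smooth and positive on $\overline Q$.

For any other cube, $U$ is smooth and positive on $\overline{2Q}$, so $u>0$ there. By Lemma 2(a) or classical interior estimates, $u$ is $C\varepsilon$-close to $U$ in $C^{1,1}(Q)$.

Formula (2) expresses $T$ as a smooth function of $(\psi,y)$ for $\psi>0$, and of $(u,y)$ for $u>0$. It gives $T=x_n$ when $u=U$. Hence $\|T-x_n\|_{C^{1,1}(Q)}\le C\varepsilon$ on every cube. Since $T$ is even in $y$, (5) follows.

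*Step 2: scaling.* Given $X$ near $0$ with $y>0$, let $X_0$ be a nearest point of $F(u)$. The solution $\tilde u=d^{-s}u(X_0+d\,\cdot)$ corresponds to $\tilde T=d^{-1}T(X_0+d\,\cdot)$. Rotate so that $\nu(X_0)=e_n$. By (3), Step 1 applies to $\tilde u$ with $\varepsilon=Cd^\alpha$.

The point $\tilde X=(X-X_0)/d$ has norm $1$ and lies at distance $1$ from $F(\tilde u)$. The function $\tilde u(\cdot,0)$ vanishes for $x_n\le-\varepsilon$ and is positive for $x_n>\varepsilon$. So $F(\tilde u)$ contains a point within $\varepsilon$ of $(\tilde x',0,0)$, and therefore $\tilde X\in K$. Scaling (5) back gives (4).

*Step 3: Hölder continuity.* Since $d\ge y$, (4) gives $|D^2T|\le Cy^{\alpha-1}$ and $|T_y|\le Cy^\alpha$. Join two points of $\{y>0\}$ at distance $\ell$ by moving up by $\ell$, then across, then down by $\ell$. Integrating $D^2T$ along this path shows that the values of $\nabla T$ differ by at most $C\ell^\alpha$. So $T$ is $C^{1,\alpha}$ up to $\{y=0\}$, where $T_y=0$, and its even extension is $C^{1,\alpha}$. The values of $T(0)$ and $\nabla T(0)$ come from (3). ∎

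## 3. The hodograph equation

By Proposition 3, the map $X\mapsto Z=(x',t,y)$ with $t=T(X)$ is a $C^{1,\alpha}$ diffeomorphism near $0$. Write its inverse as
$$x_n=w(x',t,y).$$
For some $R>0$ we have $w\in C^{1,\alpha}(\overline{B_R})$. Also $w$ is smooth for $y>0$, and $\nabla w(0)=e_n$. By continuity $u(x,0)=T(x,0)_+^s$, so near $0$ the free boundary is the graph
$$x_n=g(x'):=w(x',0,0).$$

Define the weight
$$\omega(t,y)=y^\beta\,U_t(t,y)^2\le y^{1-2s}r^{2s-2}.\tag{6}$$
It is homogeneous of degree $-1$. In polar coordinates $(t,y)=(r\cos\theta,r\sin\theta)$, therefore,
$$\omega\,dt\,dy=\mu(\theta)\,dr\,d\theta,\qquad 0<\mu(\theta)\le(\sin\theta)^{1-2s}\quad(0<\theta<\pi).\tag{7}$$
In particular $\omega\in L^1(B_R^+)$.

For $p\in\mathbb R^{n+1}$ with $p_n>0$, let $A(p)$ be the gradient of $(1+|p|^2)/(2p_n)$:
$$A_j(p)=\frac{p_j}{p_n}\quad(j\ne n),\qquad A_n(p)=\frac12-\frac{1+\sum_{j\ne n}p_j^2}{2p_n^2}.$$
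Here $j$ runs from $1$ to $n+1$, and the index $n+1$ refers to $y$. One has $DA(e_n)=\mathrm{Id}$. After decreasing $R$, the range of $\nabla w$ lies in a closed ball $\mathcal B$ on which $A$ is smooth and
$$DA(p)\,\xi\cdot\xi\ge\tfrac12|\xi|^2 .\tag{8}$$

**Proposition 4.** *For every $\varphi\in C_c^1(B_R)$, not necessarily vanishing on $\{y=0\}$,*
$$\int_{B_R^+}\omega\,A(\nabla w)\cdot\nabla\varphi\,dZ=0.\tag{9}$$

*Proof.* For $y>0$, the chain rule and $LU=0$ give
$$0=Lu=U_t\,\Delta T+U_{tt}\,(|\nabla T|^2-1)+\Big(2U_{ty}+\frac\beta yU_t\Big)T_y .$$
Multiplying by $y^\beta U_t$, we get
$$\omega\,\Delta T+\tfrac12\,\omega_t\,(|\nabla T|^2-1)+\omega_y\,T_y=0.\tag{10}$$

Under the change of variables, $\partial_t=T_n^{-1}\partial_{x_n}$ and $\partial_{Z_j}=\partial_{X_j}-(T_j/T_n)\,\partial_{x_n}$ for $j\neq n$. Thus $w_t=1/T_n$ and $w_j=-T_j/T_n$, so
$$A_j(\nabla w)=-T_j\quad(j\ne n),\qquad A_n(\nabla w)=\tfrac12(1-|\nabla T|^2).$$
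Consequently
$$\operatorname{div}_ZA(\nabla w)=-\sum_{j\ne n}\Big(T_{jj}-\frac{T_jT_{jn}}{T_n}\Big)-\sum_{j}\frac{T_jT_{jn}}{T_n}=-\Delta T .$$
So (10) says exactly that $\operatorname{div}_Z(\omega A(\nabla w))=0$ in $B_R^+$.

Integrating by parts in $\{y>\varepsilon\}$, we obtain
$$\int_{\{y>\varepsilon\}}\omega A(\nabla w)\cdot\nabla\varphi\,dZ=\int_{\{y=\varepsilon\}}\omega\,T_y\,\varphi\,dx'\,dt .$$
By (3) at a nearest free boundary point, $r=|(T,y)|\le Cd$. Hence (4) and (6) give
$$\omega\,|T_y|\le C\,(y/r)^{2-2s}\,r^{\alpha-1}.$$
The right side is at most $C|t|^{\alpha-1}$, which is locally integrable, and it tends to $0$ as $y\downarrow0$ for each $t\ne0$. Dominated convergence gives (9). ∎

## 4. Tangential regularity

We begin with a chain rule for finite differences. For a sequence $(a_j)$, write $\delta a_j=a_{j+1}-a_j$.

**Lemma 5.** *Let $m\ge1$ and $M\ge2$ be integers, and let $k=Mm$. Suppose that $p_0,\dots,p_k\in\mathcal B$ satisfy $|p_j-p_0|\le\varepsilon\le1$, and put $a_j=A(p_j)$. Then*
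$$|\delta^ka_0-DA(p_0)\,\delta^kp_0|\le C\varepsilon\sum_{j=0}^{k-m}|\delta^mp_j|+C\varepsilon^{M+1},$$
*where $C$ depends only on $A$, $\mathcal B$, $m$ and $M$.*

*Proof.* Put $q_j=p_j-p_0$. By Taylor's formula,
$$a_j=A(p_0)+DA(p_0)q_j+\sum_{\ell=2}^M\frac1{\ell!}D^\ell A(p_0)[q_j,\dots,q_j]+O(\varepsilon^{M+1}).$$
Apply $\delta^k$ and evaluate at $j=0$. The first two terms give $DA(p_0)\,\delta^kp_0$.

By the product rule $\delta(bc)_j=(\delta b_j)\,c_{j+1}+b_j\,\delta c_j$, the term of degree $\ell$ gives a sum of $\ell^k$ expressions
$$\frac1{\ell!}D^\ell A(p_0)[\delta^{k_1}q_{j_1},\dots,\delta^{k_\ell}q_{j_\ell}],\qquad k_1+\dots+k_\ell=k,\quad 0\le j_i\le k-k_i .$$
In each expression some $k_i$ is at least $k/M=m$. That factor is bounded by $C\sum_{j=0}^{k-m}|\delta^mp_j|$. Each of the other $\ell-1\ge1$ factors is bounded by $C\varepsilon$. ∎

For $h\in\mathbb R^{n-1}$, identified with $(h,0,0)$, set
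$$\delta_hf(Z)=f(Z+h)-f(Z),\qquad \|f\|_\rho^2=\int_{B_\rho^+}\omega\,|f|^2\,dZ .$$
Since $\omega$ does not depend on $x'$,
$$\|f(\cdot+h)\|_\rho\le\|f\|_{\rho+|h|}.\tag{11}$$

**Proposition 6.** *For every $\sigma\ge0$ there is an integer $k\ge1$ such that, for every $\rho<R$,*
$$\|\delta_h^kw\|_\rho+\|\delta_h^k\nabla w\|_\rho=O(|h|^\sigma)\quad\text{as }h\to0.$$

*Proof.* The statement holds for $\sigma=0$ with $k=1$. Assume that it holds for some $\sigma$, with differences of order $m$. It suffices to prove it for $\sigma+\alpha$.

Choose an integer $M\ge2$ with $M\alpha\ge\sigma$. Put $k=Mm$ and $v=\delta_h^kw$, and define $E$ by
$$\delta_h^k\big(A(\nabla w)\big)=DA(\nabla w)\nabla v+E .$$
Apply Lemma 5 with $p_j=\nabla w(Z+jh)$ and $\varepsilon=C|h|^\alpha$. By the induction hypothesis and (11), for every $\rho<R$,
$$\|E\|_\rho=O\big(|h|^{\alpha+\sigma}+|h|^{(M+1)\alpha}\big)=O(|h|^{\sigma+\alpha}).$$
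Next,
$$v=\int_0^1h\cdot(\delta_h^{k-1}\nabla w)(\cdot+\tau h)\,d\tau$$
and $k-1\ge m$. Hence $\|v\|_\rho=O(|h|^{\sigma+1})$ for every $\rho<R$.

Let $\rho<\rho'<R$, and take $\eta\in C_c^\infty(B_{\rho'})$ with $\eta=1$ on $B_\rho$. For small $h$, each translate $w(\cdot+jh)$, $0\le j\le k$, satisfies (9) for test functions supported in $B_{\rho'}$. Take the $k$-th difference of these identities with the test function $\eta^2v$. This gives
$$\int_{B_{\rho'}^+}\omega\,\big(DA(\nabla w)\nabla v+E\big)\cdot\big(\eta^2\nabla v+2\eta v\nabla\eta\big)\,dZ=0 .$$
By (8) and Young's inequality,
$$\|\nabla v\|_\rho\le C\big(\|E\|_{\rho'}+\|v\|_{\rho'}\big)=O(|h|^{\sigma+\alpha}).\qquad∎$$

## 5. Proof of Theorem 1

Fix $\sigma>0$ and take $k$ from Proposition 6. By (11), the conclusion of that proposition persists when $k$ is increased, so we may assume $k\ge\sigma$.

For any $C^1$ function $v$, the fundamental theorem of calculus along a ray gives
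$$|v(x',0,0)|^2\le C\int_0^{R/2}\big(v^2+|\nabla v|^2\big)(x',r\cos\theta,r\sin\theta)\,dr .$$
Integrate this against $\mu(\theta)\,d\theta\,dx'$ and use (7). With $v=\delta_h^jw$ for any $j\ge k$, we obtain
$$\|\delta_h^jg\|_{L^2(|x'|<R/2)}\le C\big(\|\delta_h^jw\|_{3R/4}+\|\delta_h^j\nabla w\|_{3R/4}\big)=O(|h|^\sigma).\tag{12}$$

It is standard that such estimates for all $\sigma$ imply smoothness, and we recall the argument. Let $\chi\in C_c^\infty(\{|x'|<R/2\})$ and $f=\chi g$. Then
$$\delta_h^{2k}f=\sum_{j=0}^{2k}\binom{2k}{j}\,\delta_h^jg\;(\delta_h^{2k-j}\chi)(\cdot+jh).$$
The terms with $j\ge k$ are $O(|h|^\sigma)$ in $L^2$ by (12). The others are $O(|h|^k)$ because $\chi$ is smooth. Thus $\|\delta_h^{2k}f\|_{L^2(\mathbb R^{n-1})}=O(|h|^\sigma)$.

Take $h=e_l/\lambda$ with $1\le l\le n-1$ and $\lambda$ large. On the set $\lambda\le|\xi_l|\le2\lambda$ we have $|e^{i\xi_l/\lambda}-1|\ge2\sin\frac12$. By Plancherel's theorem,
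$$\int_{\lambda\le|\xi_l|\le2\lambda}|\hat f(\xi)|^2\,d\xi\le C_\sigma\lambda^{-2\sigma}.$$
Since $\sigma$ is arbitrary, summing over dyadic $\lambda$ and over $l$ shows that $f\in H^N(\mathbb R^{n-1})$ for every $N$. Hence $g$ is $C^\infty$ near $0$.

The origin was an arbitrary point of $F(u)\cap B_{1/2}$, so the theorem is proved. ∎
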